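\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RO}{RO}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Relative commutants as Banach spaces]{Relative commutants of
separable C*-algebras as Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


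\begin{document}

\begin{abstract}
If the Continuum Hypothesis fails, then every separable
infinite-dimensional C*-algebra has $2^{2^{\aleph_0}}$ relative
commutants in its ultrapowers, none of which is isomorphic as a
Banach space to a complemented subspace of another. The same is true
of the ultrapowers themselves.
\end{abstract}

\maketitle

Throughout, $\cU$, $\cV$, $p$ and $q$ stand for nonprincipal
ultrafilters on $\bbN$, operators are bounded and linear, and
$\fc=2^{\aleph_0}$. We refer to \cite{Ped} for C*-algebras and to
\cite{Jech} for set theory.

Write $E^{\cU}$ for the norm ultrapower of a Banach space $E$, and for
a C*-algebra $A$ put
\[
F_{\cU}(A)=A'\cap A^{\cU}.
\]
Kirchberg asked whether this algebra depends on $\cU$. We show that,
unless the Continuum Hypothesis holds, even its underlying topological
vector space does.

\begin{thm}\label{T1}
If $A$ is a separable infinite-dimensional C*-algebra, then the
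following are equivalent.
\begin{enumerate}
\item The algebras $F_{\cU}(A)$ fall into fewer than $2^{\fc}$
isomorphism classes of Banach spaces.
\item The algebras $A^{\cU}$ fall into fewer than $2^{\fc}$
isomorphism classes of Banach spaces.
\item The Continuum Hypothesis holds.
\end{enumerate}
\end{thm}

This will follow from the first of the next two theorems. In both of
them $A$ and $B$ are separable C*-algebras with $A$
infinite-dimensional, $E$ is a Banach space that contains the spaces
$\ell_\infty^n$ uniformly (such as $c_0$), and $E_1$ is a separable
Banach space.

\begin{thm}\label{T2}
If the Continuum Hypothesis fails, then there is a set $\bbF$ of
$2^{\fc}$ ultrafilters such that the following hold for all distinct
$\cU,\cV\in\bbF$ and all $A$, $B$, $E$, $E_1$.
\begin{enumerate}
\item\label{T2.1} None of $F_{\cU}(A)$, $A^{\cU}$, $E^{\cU}$ is
isomorphic, as a Banach space, to a complemented subspace of
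$F_{\cV}(B)$, $B^{\cV}$ or $E_1^{\cV}$.
\item\label{T2.2} Neither $F_{\cU}(A)$ nor $A^{\cU}$ is strongly
Morita equivalent to $F_{\cV}(B)$ or $B^{\cV}$.
\end{enumerate}
\end{thm}

The second applies to arbitrary ultrafilters. Let $\kappa(\cU)$ be the
coinitiality of $\bbN^{\cU}\setminus\bbN$, the invariant studied by
Dow in \cite{Dow}.

\begin{thm}\label{T3}
Clauses \eqref{T2.1} and \eqref{T2.2} of Theorem~\ref{T2} hold
whenever $\kappa(\cU)\neq\kappa(\cV)$.
\end{thm}

Under the Continuum Hypothesis neither $A^{\cU}$ nor $F_{\cU}(A)$
depends on $\cU$ up to $*$-isomorphism (Ge and Hadwin \cite{GeHa}; see
also \cite{Fa}). Farah \cite{Fa} used $\kappa(\cU)$ and gaps of
projections to obtain two nonisomorphic relative commutants from the
failure of this hypothesis. His theorem was stated for algebras of
real rank zero. Farah, Hart and Sherman \cite{FHS} noted that the
argument does not cover all such algebras, and proved the theorem for
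every separable infinite-dimensional C*-algebra. The strongest earlier
result known to us is that of Farah and Shelah \cite{FaSh}, who raised
the number of $*$-isomorphism classes to the largest possible value,
$2^{\fc}$, and counted the isometry types of ultrapowers of all
unstable metric structures of density at most $\fc$.

The invariants used in those papers are defined from norms of
polynomials, or more generally from values of formulas, and a linear
isomorphism of large distortion does not preserve these. Linear
isomorphism is in fact a far coarser relation. By Milutin's theorem,
for example, it identifies the algebras $C(K)^{\cU}$ for all
uncountable compact metric spaces $K$ when $\cU$ is fixed.
Non-structure theorems for linear isomorphism were proved by Shelah and
Usvyatsov \cite{ShUs}, but for Ehrenfeucht--Mostowski models rather
than ultrapowers. Large families of nonisomorphic spaces $C(K)$ are
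constructed in \cite{Sailing} and \cite{KKM}, and the isomorphic theory
of ultrapowers is the subject of \cite{ACCGM}.

Our proof replaces a single gap by $k$ nested ones, each of which adds
$1/3$ to a lower bound for the norm of a factorization. The idea of
accumulating such contributions comes from Ditor's estimates for
averaging operators \cite{Ditor}. It yields Theorem~\ref{T3} fairly
directly. For Theorem~\ref{T2} we construct ultrafilters from two
parameters, a set of ordinals and an auxiliary ultrafilter, and
cardinal arithmetic decides which of the two has to be varied. Building
ultrafilters from independent families and coding stationary sets into
them are methods of Shelah; see \cite[\S VI.3]{Sh}, \cite[\S3]{KSTT}
and \cite{FaSh}.

\subsection*{Notational convention}
The terms of a representing sequence of an element $x$ of an
ultraproduct are written $x[n]$. Elements of $\bbN^{\cU}\setminus\bbN$
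are called \emph{infinite}. The cardinal $\kappa(\cU)$ is regular and
uncountable, so countably many infinite elements always have an
infinite lower bound. Ultraproducts of sets and of maps between sets
are called \emph{internal}. A scalar function $x$ on $(\bbN^{\cU})^l$,
or on an internal subset of it, is \emph{internal} if
$x(s)=\lim_{n\to\cU}x[n](s[n])$ for a uniformly bounded sequence of
functions $x[n]$. We identify $\ell_\infty^{\cU}$ with the abelian
C*-algebra of internal scalar functions on $\bbN^{\cU}$.

Each $\cU$ is considered together with an infinite $u\in\bbN^{\cU}$,
which is arbitrary unless we specify it. Let
$I=[0,u]\subseteq\bbN^{\cU}$. For $k\geq1$ let
\[
X_k(\cU)=\prod\nolimits_{\cU}\ell_\infty(\{0,\dots,u[n]\}^k),
\]
the algebra of internal scalar functions on $I^k$.

For Banach spaces $X$ and $Y$ let
\[
\fac(X,Y)=\inf\{\|R\|\|T\| : T\colon X\to Y,\ R\colon Y\to X,\
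RT=\mathrm{id}_X\}.
\]
This is finite exactly when $X$ is isomorphic to a complemented
subspace of $Y$, and $\fac(X,Z)\leq\fac(X,Y)\fac(Y,Z)$. A
\emph{$\cV$-space} is a Banach space of the form $E_1^{\cV}$ with $E_1$
separable, or of the form $B_0'\cap B^{\cV}$ with $B_0\subseteq B$
separable C*-algebras.

We begin with three lemmas on ultrapowers. The first records two
standard instances of saturation.

\begin{lemma}\label{L.sat}
\begin{enumerate}
\item\label{L.sat.1} If $x$ is an internal scalar function on
$(\bbN^{\cU})^l$ and $|x|\leq r$ on a set $Z\subseteq\bbN^l$, then
$|x|\leq r$ on $Z^{\cU}\cap[0,s]^l$ for some infinite $s$.
\item\label{L.sat.2} Every injection of $\bbN^l$ into $I^l$ extends to
an internal permutation of $I^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{L.sat.1} For $i\geq1$ let $s_i[n]$ be the largest $m\leq n$ such
that $|x[n]|\leq r+1/i$ on $Z\cap\{0,\dots,m\}^l$, or $0$ if there is
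none. Each $s_i$ is infinite. Let $s$ be an infinite lower bound for
them.

\eqref{L.sat.2} Enumerate $\bbN^l$ and fix representing sequences for
the images of its points. For each $M$, the first $M$ requirements can
be met by a permutation of $\{0,\dots,u[n]\}^l$ for $\cU$-many $n$. In
coordinate $n$ take a permutation that does this for the largest
possible $M\leq n$.
\end{proof}

The next lemma is a form of the known fact that $F_{\cU}(A)$ is
infinite-dimensional (cf.\ \cite{FHS}).

\begin{lemma}\label{L.emb}
Let $A$ be a separable infinite-dimensional C*-algebra. For every $k$
there are contractions $T\colon X_k(\cU)\to F_{\cU}(A)$ and
$R\colon A^{\cU}\to X_k(\cU)$ with $RT=\mathrm{id}$, and a positive
contraction $e\in F_{\cU}(A)$ that acts as a unit on the range of $T$.

If $E$ contains the spaces $\ell_\infty^n$ uniformly, then
$\sup_k\fac(X_k(\cU),E^{\cU})<\infty$.
\end{lemma}

\begin{proof}
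Fix a finite $F\subseteq A$, an integer $N\geq1$ and $\delta>0$. We
first find a positive contraction $a\in A$ with $\|[a,b]\|<\delta$ for
$b\in F$ whose spectrum comes within $\delta$ of $i/N$ for
$1\leq i\leq N$.

Suppose that $A$ has $N$ inequivalent irreducible representations. Then
$A^{**}$ has nonzero orthogonal central projections $z_1,\dots,z_N$. In
the universal representation choose unit vectors $\xi_i=z_i\xi_i$. By
Kaplansky's theorem a net of positive contractions in $A$ converges
strongly to $\sum_i(i/N)z_i$, and its commutators with elements of $F$
tend to zero weakly in $A$. A suitable convex combination $a$ of a tail
of this net satisfies $\|[a,b]\|<\delta$ for $b\in F$ and
$\|a\xi_i-(i/N)\xi_i\|<\delta$ for all $i$.

Otherwise $A$ has only finitely many classes of irreducible
representations. One of them, $\pi$, is then infinite-dimensional, and
by Glimm's theorem (\cite[\S6.8]{Ped}) $\pi(A)$ contains the compact
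operators. Their preimage is an ideal, and it has an approximate unit
that is quasicentral in $A$ (\cite[3.12.14]{Ped}). The image of this
approximate unit consists of compact operators and converges strongly
to $1$. We can therefore choose unit vectors $\xi_i$ and members $h_i$
of the approximate unit, in the order $\xi_N,h_N,\dots,\xi_1,h_1$, so
that $\|[h_j,b]\|<\delta$ for $b\in F$, $\|\pi(h_j)\xi_i\|<\delta$ for
$j>i$, and $\|\pi(h_j)\xi_i-\xi_i\|<\delta$ for $j\leq i$. Then
$a=\frac1N\sum_jh_j$ is as required.

Fix continuous $f_i\colon[0,1]\to[0,1]$ with disjoint supports such
that $f_i(0)=0$ and $f_i=1$ near $i/N$. For small $\delta$ the elements
$a_i=f_i(a)$ are orthogonal, positive and of norm one, and their
commutators with elements of $F$ are as small as we please. The map
$\lambda\mapsto\sum_i\lambda_ia_i$ is an isometry of $\ell_\infty^N$
into $A$. If $\varphi_i$ are states with $\varphi_i(a_i)=1$, then
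$b\mapsto(\varphi_i(b))_i$ is a contractive left inverse for it.

Now let $F_n$ be increasing finite sets with dense union in $A$. Apply
the above with $F=F_n$ and $N=(u[n]+1)^k$, arranging that
$\sum_i\|[a_i,b]\|<2^{-n}$ for $b\in F_n$. The ultraproducts of the
resulting maps $T[n]$ and $R[n]$ are $T$ and $R$. For $e[n]$ take a
positive contraction that acts as a unit, up to $2^{-n}$, on $F_n$ and
on the unit ball of the range of $T[n]$.

For the last assertion take uniformly isomorphic embeddings of the
spaces $\ell_\infty^N$ into $E$, extend their inverses to $E$ by the
Hahn--Banach theorem, and pass to ultraproducts.
\end{proof}

For ultrapowers, the following argument appears in the proof of
\cite[Proposition~3.3]{ACCGM}.

\begin{lemma}\label{L.ext}
Let $y_m$, for $m\in\bbN$, be elements of a $\cV$-space $Y$ such that
$\|\sum_m\lambda_my_m\|\leq r\max_m|\lambda_m|$ for all finitely
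supported $\lambda$. Then there is an operator
$L\colon\ell_\infty^{\cV}\to Y$, given by an ultraproduct of uniformly
bounded operators, such that $L(1_{\{m\}})=y_m$ for all $m\in\bbN$.
\end{lemma}

\begin{proof}
Suppose $Y=B_0'\cap B^{\cV}$, and let $(b_i)$ be dense in $B_0$. Let
$M[n]$ be the largest $M\leq n$ such that
\[
\Bigl\|\sum_{m<M}\lambda_my_m[n]\Bigr\|\leq(r+1)\|\lambda\|_\infty
\quad\text{and}\quad
\sum_{m<M}\bigl\|[y_m[n],b_i]\bigr\|\leq2^{-M}
\]
for all $\lambda\in\ell_\infty$ and all $i<M$. Since the unit ball of
$\ell_\infty^M$ is compact, each fixed $M$ has this property for
$\cV$-many $n$. Hence $M[n]\to\infty$ along $\cV$, and the operators
$L[n]\lambda=\sum_{m<M[n]}\lambda_my_m[n]$ define $L$. If
$Y=E_1^{\cV}$, omit the second condition.
\end{proof}

We now describe the nested gaps. In the next definition and lemma
$\cU$, $k$ and an auxiliary ultrafilter $p$ are fixed.

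\begin{definition}\label{D.frame}
A \emph{frame of rank $l$}, for $0\leq l\leq k$, is an internal
injection $j\colon I^l\to I^k$. A frame of rank $0$ is thus a point.
For a bounded function $G$ on $I^k$, internal or not, let
\[
\langle G,j\rangle=\lim_{m_1\to p}\dots\lim_{m_l\to p}
G(j(m_1,\dots,m_l)).
\]
If $l\geq1$, a \emph{remote successor} of $j$ is a frame of the form
$v\mapsto j(c,\pi(v))$, where $c\in I$ is infinite and $\pi$ is an
internal permutation of $I^{l-1}$.

Let $\Gamma$ be a set. A \emph{$\Gamma$-tree} is a family of frames
$j_\sigma$, indexed by sequences $\sigma$ of length at most $k$ in the
disjoint union $\bbN\sqcup\Gamma$, such that $j_\emptyset$ is the
identity of $I^k$, $j_{\sigma m}=j_\sigma(m,\cdot)$ for $m\in\bbN$, and
$j_{\sigma\gamma}$ is a remote successor of $j_\sigma$ for
$\gamma\in\Gamma$.
\end{definition}

Given a tree, let $e_\sigma\in X_k(\cU)$ be the characteristic function
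of the range of $j_\sigma$. The projections $e_{\sigma m}$, for
$m\in\bbN$, are orthogonal to one another and to every
$e_{\sigma\gamma}$, and all of these lie below $e_\sigma$. If
$\sigma=(\sigma_0,\dots,\sigma_{k-1})$ has length $k$, we write
$z_\sigma$ for the point $j_\sigma$. Let $\chi$ be equal to $1$ on
$\bbN$ and to $0$ on $\Gamma$.

\begin{lemma}\label{L.branch}
Suppose we are given a $\Gamma$-tree and bounded functions $G_\sigma$
on $I^k$, for $\sigma$ of length less than $k$. Assume that for every
such $\sigma$ and every $\e>0$ there is $\gamma\in\Gamma$ such that
\[
|\langle G_\tau,j_{\sigma\gamma}\rangle-\langle G_\tau,j_\sigma\rangle|<\e
\quad\text{for all initial segments $\tau$ of $\sigma$, including $\sigma$.}
\]
Then for every $H\in p$ there is $\sigma\in(H\sqcup\Gamma)^k$ such that
\[
|G_{\sigma\rs i}(z_\sigma)-\chi(\sigma_i)|>1/3\quad\text{for all }i<k.
\]
\end{lemma}

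\begin{proof}
Let $\e=1/(7k)$. Suppose $\rho=\sigma\rs i$ has been chosen. Call $c$
admissible if
$|\langle G_\tau,j_{\rho c}\rangle-\langle G_\tau,j_\rho\rangle|<\e$
for all initial segments $\tau$ of $\rho$. By assumption $\Gamma$ has
an admissible element. So does $H$, because
$\langle G,j_\rho\rangle=\lim_{m\to p}\langle G,j_{\rho m}\rangle$ for
every bounded $G$. The number $\langle G_\rho,j_\rho\rangle$ is at
distance at least $1/2$ from one of $0$ and $1$, so we can pick an
admissible $\sigma_i\in H\sqcup\Gamma$ with
$|\langle G_\rho,j_\rho\rangle-\chi(\sigma_i)|\geq1/2$. When $\sigma$
is complete, admissibility gives
$|G_\rho(z_\sigma)-\langle G_\rho,j_\rho\rangle|<k\e<1/6$.
\end{proof}

Let $\nu$ be a bounded functional on $\ell_\infty^{\cV}$ and let
$|\nu|$ be its total variation. The function
$t\mapsto|\nu|(1_{[0,t]})$ is monotone and $\kappa(\cV)$ is
uncountable, so this function attains its infimum over the infinite
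$t$. Hence $\nu(1_{[0,t]})$ has the same value for all sufficiently
small infinite $t\in\bbN^{\cV}$. Denote this value by $\nu\dn$.

For an operator $W\colon\ell_\infty^{\cV}\to X_k(\cU)$ and $z\in I^k$
let $W\dn(z)$ be the value of $(W1_{[0,t]})(z)$ for all sufficiently
small infinite $t$. The function $W\dn$ is bounded but need not be
internal. On any given countable set it agrees with $W1_{[0,t]}$ for
all sufficiently small infinite $t$. In particular,
\begin{equation}\label{E.down}
\langle W\dn,j\rangle=\nu\dn,\quad\text{where }\nu(y)=\langle Wy,j\rangle.
\end{equation}

\begin{definition}\label{D.avoid}
We say that $\cU$ \emph{avoids} $\cV$ if there is $p$ with the
following property. For every $k$, every frame $j$ of positive rank,
every finite set of operators $W\colon\ell_\infty^{\cV}\to X_k(\cU)$
and every $\e>0$, some remote successor $j'$ of $j$ satisfies
$|\langle W\dn,j'\rangle-\langle W\dn,j\rangle|<\e$ for all $W$ in this
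set.
\end{definition}

\begin{prop}\label{P.fac}
If $\cU$ avoids $\cV$, then $\fac(X_k(\cU),Y)\geq k/3$ for every $k$
and every $\cV$-space $Y$.
\end{prop}

\begin{proof}
Let $T\colon X_k(\cU)\to Y$ and $R\colon Y\to X_k(\cU)$ satisfy
$RT=\mathrm{id}$. Take a $\Gamma$-tree with $|\Gamma|=\fc$ in which the
frames $j_{\sigma\gamma}$, for $\gamma\in\Gamma$, list all remote
successors of $j_\sigma$. For $\sigma$ of length less than $k$,
Lemma~\ref{L.ext} gives $L_\sigma\colon\ell_\infty^{\cV}\to Y$ with
$L_\sigma(1_{\{m\}})=Te_{\sigma m}$. Let $G_\sigma=(RL_\sigma)\dn$.
Since $\cU$ avoids $\cV$, Lemma~\ref{L.branch} applies. We obtain
$\sigma$ of length $k$ and scalars $\zeta_i$ of modulus one such that
\[
\sum_{i<k}\zeta_i\bigl(G_{\sigma\rs i}(z_\sigma)-\chi(\sigma_i)\bigr)>k/3.
\]
For $t\in\bbN^{\cV}$ let
\[
y_t=\sum_{i<k}\zeta_i\bigl(L_{\sigma\rs i}(1_{[0,t]})
-\chi(\sigma_i)Te_{\sigma\rs(i+1)}\bigr).
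\]
Suppose that $t\in\bbN$ exceeds all entries of $\sigma$ that belong to
$\bbN$. Then $y_t=T(\sum_i\zeta_ib_i)$, where
\[
b_i=\sum_{m\leq t}e_{(\sigma\rs i)m}-\chi(\sigma_i)e_{\sigma\rs(i+1)}
\]
is a projection below $e_{\sigma\rs i}-e_{\sigma\rs(i+1)}$. The $b_i$
are therefore orthogonal, and $\|y_t\|\leq\|T\|$. The function
$t\mapsto\|y_t\|$ is internal, so by Lemma~\ref{L.sat}\eqref{L.sat.1}
we have $\|y_t\|\leq\|T\|$ for all sufficiently small infinite $t$.
On the other hand, for all sufficiently small infinite $t$ the number
$(Ry_t)(z_\sigma)$ equals the sum in the first display. Thus
$\|R\|\|T\|>k/3$.
\end{proof}

The next proposition takes the place of the computation of gaps in
\cite[Proposition~6]{Fa}.

\begin{prop}\label{P.kappa}
If $\kappa(\cU)\neq\kappa(\cV)$, then $\cU$ avoids $\cV$.
\end{prop}

\begin{proof}
Let $p$ be arbitrary. Fix a frame $j$ of rank $l\geq1$, operators
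$W_1,\dots,W_r$ and $\e>0$. The set
\[
Z=\{\bar m\in\bbN^l:|W_i\dn(j(\bar m))-\langle W_i\dn,j\rangle|\leq\e/2
\text{ for all }i\}
\]
belongs to the $l$-fold Fubini power of $p$.

For every infinite $s\in I$ there is a remote successor $j_s$ of $j$
such that
\[
j_s(\bbN^{l-1})\subseteq j(Z^{\cU}\cap[0,s]^l).
\]
Indeed, if $l=1$ take $c=\max(Z^{\cU}\cap[0,s])$, which is infinite. If
$l\geq2$, then $Z$ has an infinite section over infinitely many values
of the first coordinate. So every $M\in\bbN$ has the following internal
property: for some $c\in[M,s]$ the section of $Z^{\cU}\cap[0,s]^l$ over
$c$ has at least $M$ elements. The largest $M\in\bbN^{\cU}$ with this
property is infinite, and it gives an infinite $c$ with an infinite
section. By Lemma~\ref{L.sat}\eqref{L.sat.2} there is an internal
permutation $\pi$ of $I^{l-1}$ that sends $\bbN^{l-1}$ into this
section.

Fix an infinite $t_0\in\bbN^{\cV}$ such that $W_i1_{[0,t]}=W_i\dn$ on
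$j(\bbN^l)$ for all $i$ and all infinite $t\leq t_0$. For each such
$t$, Lemma~\ref{L.sat}\eqref{L.sat.1} gives an infinite $f(t)\in I$
such that
\[
|W_i1_{[0,t]}-\langle W_i\dn,j\rangle|\leq\e/2
\quad\text{on }j(Z^{\cU}\cap[0,f(t)]^l),\text{ for all }i.
\]
For each infinite $s\in I$ choose an infinite $g(s)\leq t_0$ such that
$W_i1_{[0,t]}=W_i\dn$ on $j_s(\bbN^{l-1})$ for all $i$ and all infinite
$t\leq g(s)$.

There are infinite $s$ and $t$ with $t\leq g(s)$ and $s\leq f(t)$. If
$\kappa(\cU)<\kappa(\cV)$, fix a coinitial set of infinite elements of
$I$ of size $\kappa(\cU)$, take an infinite $t$ below its image under
$g$, and then take $s\leq f(t)$ in this set. The other case is
symmetric. For such $s$ we have
$|W_i\dn-\langle W_i\dn,j\rangle|\leq\e/2$ on $j_s(\bbN^{l-1})$, so
$j'=j_s$ is as required.
\end{proof}

The invariant $\kappa$ may take only two values when the Continuum
Hypothesis fails, so Theorem~\ref{T2} requires finer control of the
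ultrafilters. Fix distinct reals $r_\gamma\in[0,1]$, for $\gamma<\fc$.
For each $\alpha<\fc$ of cofinality $\omega_1$ fix a cofinal set
$C_\alpha\subseteq\alpha$ of order type $\omega_1$.

\begin{prop}\label{P.constr}
Let $\theta\leq\fc$ be an uncountable regular cardinal, let
$S\subseteq\theta$ consist of ordinals of cofinality $\omega_1$, and
let $p$ be given. There are an ultrafilter $\cU=\cU(\theta,p,S)$ and a
strictly decreasing sequence $s_\beta$, for $\beta<\theta$, coinitial
in $\bbN^{\cU}\setminus\bbN$, such that the following hold for every
$l\geq1$ and every internal scalar function $x$ on $(\bbN^{\cU})^l$.
\begin{enumerate}
\item\label{U1} If $H\in p$, then $s_\beta\in H^{\cU}$ for all $\beta$.
\item\label{U2} There is $\beta<\theta$ such that
$\theta>\gamma_1>\dots>\gamma_l\geq\beta$ implies
\[
x(s_{\gamma_1},\dots,s_{\gamma_l})
=\lim_{m_1\to p}\dots\lim_{m_l\to p}x(m_1,\dots,m_l).
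\]
\item\label{U3} If $\alpha\in\theta\setminus S$ has cofinality
$\omega_1$, then there is $\beta<\alpha$ such that
$x(s_{\gamma_1},\dots,s_{\gamma_l})$ has the same value for all
$\alpha>\gamma_1>\dots>\gamma_l\geq\beta$.
\item\label{U4} If $\alpha\in S$, then there is
$w_\alpha\in\ell_\infty^{\cU}$ such that whenever $\beta<\beta'<\alpha$
and $C_\alpha\cap[\beta,\beta')=\emptyset$, we have
$w_\alpha=r_{\min(C_\alpha\setminus\beta)}$ on $[s_{\beta'},s_\beta]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bbP$ be the set of finite partial functions from $\theta$ to
$\bbN$. We shall define an ultrafilter $\cU_a$ on a countable set $D$
for every $a\in\bbP$, and obtain $\cU$ as a limit of these.

For $a\in\bbP$ and $\alpha<\theta$ define
$w^a_\alpha\colon\bbN\to\bbQ\cap[0,1]$ as follows. If $\alpha\in S$ and
some $\gamma\in C_\alpha\cap\dom a$ satisfies $a(\gamma)\leq m$, take
the least such $\gamma$ and let
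\[
w^a_\alpha(m)=\lfloor Nr_\gamma\rfloor/N,\quad\text{where }
N=|C_\alpha\cap\dom a|.
\]
In all other cases let $w^a_\alpha(m)=0$. Each $w^a_\alpha$ is
eventually constant.

Let $Q$ be the countable discrete space of all pairs $(m,w)$, where
$m\in\bbN$ and $w\colon\bbN\to\bbQ\cap[0,1]$ is eventually constant.
Since $\theta\leq\fc$, the Hewitt--Marczewski--Pondiczery theorem gives
a countable dense subset $D$ of $\Omega=Q^\theta$. For $d\in D$ write
$d(\alpha)=(s_\alpha[d],w_\alpha[d])$. Call $K\subseteq\theta$
\emph{thin} if $K=J\cup\bigcup_{\alpha\in J\cap S}C_\alpha$ for a
countable $J$. A countable union of thin sets is thin. A thin set is
bounded in $\theta$. It is also bounded below every
$\alpha\in\theta\setminus S$ of cofinality $\omega_1$, because
$C_{\alpha'}\cap\alpha$ is countable when $\alpha'>\alpha$.

\begin{claim}\label{C.support}
There are ultrafilters $\cU_a$ on $D$, for $a\in\bbP$, such that
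\begin{itemize}
\item[(a)] $\{d:d(\alpha)=(a(\alpha),w^a_\alpha)\}\in\cU_a$ for all
$\alpha\in\dom a$, and
\item[(b)] for every $Z\subseteq D$ there is a thin $K$ such that the
truth of $Z\in\cU_a$ depends only on $a\rs K$.
\end{itemize}
\end{claim}

\begin{proof}
Let $\RO(\Omega)$ be the complete Boolean algebra of regular open
subsets of $\Omega$, and fix an ultrafilter $\cG$ of this algebra.
Since $D$ is dense, $O\cap D\mapsto O$, for clopen $O$, is a
well-defined homomorphism. By Sikorski's extension theorem it extends
to a homomorphism $h$ from the power set of $D$ into $\RO(\Omega)$. Let
$\rho_a\colon\Omega\to\Omega$ replace the $\alpha$-th coordinate by
$(a(\alpha),w^a_\alpha)$ for each $\alpha\in\dom a$ and leave the other
coordinates unchanged. This map is continuous and open, so taking
preimages is an endomorphism of $\RO(\Omega)$. Hence
\[
\cU_a=\{Z\subseteq D:\rho_a^{-1}(h(Z))\in\cG\}
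\]
is an ultrafilter, and it satisfies (a).

Since $\Omega$ is separable, $h(Z)$ is the interior of the closure of a
countable union of basic open sets. Membership in $h(Z)$ therefore
depends only on a countable set $J$ of coordinates. If $K$ is the thin
set determined by $J$, then the action of $\rho_a$ on the coordinates
in $J$ depends only on $a\rs K$. This proves (b).
\end{proof}

Next we define characters $\Lambda_\delta$ of $\ell_\infty(\bbP)$, for
$\delta\leq\theta$, which we also regard as ultrafilters on $\bbP$. Let
$a^{\delta,m}$ be $a$ with its value at $\delta$ set to $m$. Put
\[
\Lambda_0f=f(\emptyset),\qquad
\Lambda_{\delta+1}f=\lim_{m\to p}\Lambda_\delta\bigl(a\mapsto f(a^{\delta,m})\bigr).
\]
For a limit $\delta$ let $\Lambda_\delta f$ be the limit of
$\Lambda_\beta f$ along a fixed ultrafilter on $\delta$ that contains
all final segments. Induction on $\delta$ gives the following two
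facts.
\begin{itemize}
\item[(c)] For each $m\in\bbN$, $\Lambda_\delta$-almost every $a$ is
strictly decreasing, has domain included in $\delta$, and has all its
values greater than $m$. If $\beta<\delta$ and $H\in p$, then
$\beta\in\dom a$ and $a(\beta)\in H$ for $\Lambda_\delta$-almost every
$a$.
\item[(d)] If $\beta\leq\delta$ and $f(a)$ depends only on $a\rs K$
for a set $K$ disjoint from $[\beta,\delta)$, then
$\Lambda_\delta f=\Lambda_\beta f$.
\end{itemize}

Declare that $Z\in\cU$ if $Z\in\cU_a$ for $\Lambda_\theta$-almost every
$a$, and identify $D$ with $\bbN$. Let $s_\beta$ and $w_\alpha$ be
represented by $s_\beta[d]$ and $w_\alpha[d]$. By (a) and (c) the
$s_\beta$ are infinite, strictly decreasing, and satisfy \eqref{U1}. In
particular $\cU$ is nonprincipal.

To prove \eqref{U4}, let $\gamma=\min(C_\alpha\setminus\beta)$, so that
$\gamma\geq\beta'$, and let $\e>0$. Almost every $a$ is strictly
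decreasing, and its domain contains $\alpha,\beta,\beta',\gamma$ and
more than $1/\e$ points of $C_\alpha$. For such $a$ and
$a(\beta')\leq m\leq a(\beta)$, the ordinal used to define
$w^a_\alpha(m)$ is $\gamma$, and hence $|w^a_\alpha(m)-r_\gamma|<\e$.
By (a), for $\cU$-many $d$ we have $|w_\alpha[d]-r_\gamma|<\e$ on the
whole interval $[s_{\beta'}[d],s_\beta[d]]$.

We turn to \eqref{U2} and \eqref{U3}. Suppose that
$\beta<\alpha\leq\theta$ and $K\cap[\beta,\alpha)=\emptyset$. Consider
bounded functions $f(a,\bar m)$ on $\bbP\times\bbN^l$ that depend on
$a$ only through $a\rs K$. For $\alpha>\gamma_1>\dots>\gamma_l\geq\beta$
let $f_{\bar\gamma}(a)=f(a,a(\gamma_1),\dots,a(\gamma_l))$, reading
undefined values of $a$ as $0$. By (d) and the successor step,
\[
\Lambda_\alpha f_{\bar\gamma}=\Lambda_{\gamma_1+1}f_{\bar\gamma}
=\lim_{m_1\to p}\Lambda_{\gamma_1}
\bigl(a\mapsto f(a,m_1,a(\gamma_2),\dots,a(\gamma_l))\bigr).
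\]
Repeating this $l$ times and using (d) once more we get
\begin{equation}\label{E.iter}
\Lambda_\alpha f_{\bar\gamma}=\lim_{m_1\to p}\dots\lim_{m_l\to p}
\Lambda_\beta f(\cdot,\bar m).
\end{equation}
It follows that $\Lambda_\delta f_{\bar\gamma}$ is independent of
$\bar\gamma$ whenever $\alpha\leq\delta\leq\theta$. This is proved by
induction on $\delta$, simultaneously for all such $f$. The case
$\delta=\alpha$ is \eqref{E.iter}, limit steps are immediate, and at
$\delta+1$ one applies the inductive hypothesis to the functions
$f(a^{\delta,n},\bar m)$, for $n\in\bbN$.

Given $x$, let $f(a,\bar m)=\lim_{d\to\cU_a}x[d](\bar m)$. This
function is determined by which of countably many subsets of $D$ belong
to $\cU_a$. By (b) it depends on $a$ only through $a\rs K$ for some
thin $K$. By (a), (c) and the definition of $\cU$,
\[
x(\bar m)=\Lambda_\theta f(\cdot,\bar m)\quad\text{and}\quad
x(s_{\gamma_1},\dots,s_{\gamma_l})=\Lambda_\theta f_{\bar\gamma}.
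\]
For $\alpha$ as in \eqref{U3} the set $K\cap\alpha$ is bounded in
$\alpha$, and \eqref{U3} follows. For \eqref{U2} take $\alpha=\theta$
and $\beta$ above $K$, and use \eqref{E.iter} and (d). Finally,
\eqref{U2} applied to $1_{[0,s]}$ for an infinite $s$ shows that the
$s_\beta$ are coinitial.
\end{proof}

For $\cU=\cU(\theta,p,S)$ we always take $u=s_0$ and compute
$\langle G,j\rangle$ using $p$. Given a frame $j$ of rank $l\geq1$ and
$\beta<\theta$, use Lemma~\ref{L.sat}\eqref{L.sat.2} to choose an
internal permutation $\pi$ of $I^{l-1}$ that sends $\bbN^{l-1}$ into
\[
\{(s_{\gamma_2},\dots,s_{\gamma_l}):
\beta+\omega>\gamma_2>\dots>\gamma_l\geq\beta\}.
\]
Let $j^\beta$ be the remote successor
$v\mapsto j(s_{\beta+\omega},\pi(v))$. For $x\in X_k(\cU)$, clauses
\eqref{U2} and \eqref{U3} of Proposition~\ref{P.constr} applied to
$x\circ j$ (extended by zero) give the following.
\begin{itemize}
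\item[($*$)] $\langle x,j^\beta\rangle=\langle x,j\rangle$ for all large
enough $\beta<\theta$.
\item[($**$)] If $\alpha\in\theta\setminus S$ has cofinality
$\omega_1$, then $\beta\mapsto\langle x,j^\beta\rangle$ is constant on
a final segment of $\alpha$.
\end{itemize}

We first vary the parameter $S$.

\begin{prop}\label{P.stat}
Let $\theta\geq\aleph_2$, $\cU=\cU(\theta,p,S)$ and
$\cV=\cU(\theta,p,S')$. If $S'\setminus S$ is stationary in $\theta$,
then $\cU$ avoids $\cV$.
\end{prop}

\begin{proof}
Fix a frame $j$ of positive rank and an operator
$W\colon\ell_\infty^{\cV}\to X_k(\cU)$, and define functionals on
$\ell_\infty^{\cV}$ by
\[
\nu_\beta(y)=\langle Wy,j^\beta\rangle-\langle Wy,j\rangle.
\]
By \eqref{E.down} it suffices to prove that $\nu_\beta\dn=0$ for all
large enough $\beta$, since a single $j^\beta$ will then serve for any
finite set of operators. Assume on the contrary that
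$\nu_\beta\dn\neq0$ for unboundedly many $\beta<\theta$.

Let $t_\gamma$, for $\gamma<\theta$, and $w_\alpha$, for
$\alpha\in S'$, be the coinitial sequence and the functions that
Proposition~\ref{P.constr} provides for $\cV$. Put
$y_\gamma=1_{[0,t_\gamma]}$. For every $\delta<\theta$ of cofinality
$\omega_1$, use ($*$) and the regularity of $\theta$ to choose
$\beta(\delta)>\delta$ such that $\mu_\delta=\nu_{\beta(\delta)}$
satisfies
\[
\mu_\delta\dn\neq0\quad\text{and}\quad
\mu_\delta(y_\gamma)=0\text{ for all }\gamma<\delta.
\]
The function $\gamma\mapsto|\mu_\delta|(y_\gamma)$ is nonincreasing.
Hence it is constant on $[f(\delta),\delta)$ for some
$f(\delta)<\delta$, and constant on $[g(\delta),\theta)$ for some
$g(\delta)>\beta(\delta)$. By Fodor's lemma $f$ takes a single value
$\gamma_*$ on an unbounded set. Recursively choose $\gamma_\xi$ and
$\delta_\xi$, for $\xi<\theta$, so that
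\[
f(\delta_\xi)=\gamma_*\leq\gamma_\xi<\delta_\xi
\quad\text{and}\quad g(\delta_\xi)<\gamma_\eta\text{ whenever }\xi<\eta.
\]
Club many $\alpha<\theta$ are additively indecomposable, are greater
than $\omega_1$, and satisfy $g(\delta_\xi)<\alpha$ for all
$\xi<\alpha$. Fix such an $\alpha$ in $S'\setminus S$, and let
$y=y_{\gamma_*}-y_\alpha$. For $\xi<\alpha$ we have
\[
\mu_{\delta_\xi}(y)=-\mu_{\delta_\xi}\dn\neq0,
\]
and $y$ differs from $y_{\gamma_\xi}-y_{g(\delta_\xi)}$ by a projection
on which $|\mu_{\delta_\xi}|$ vanishes.

The intervals $[\gamma_\xi,g(\delta_\xi))$, for $\xi<\alpha$, are
disjoint, increasing and cofinal in $\alpha$. The set of $\xi$ whose
interval meets $C_\alpha$ has order type at most $\omega_1$, whereas
every final segment of $\alpha$ has order type $\alpha>\omega_1$. So
for cofinally many $\xi<\alpha$ the interval misses $C_\alpha$. For
these $\xi$, Proposition~\ref{P.constr}\eqref{U4} gives
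\[
\mu_{\delta_\xi}(w_\alpha y)
=r_{\min(C_\alpha\setminus\gamma_\xi)}\,\mu_{\delta_\xi}(y).
\]
Since $\alpha\notin S$ and $\beta(\delta_\xi)$ increases to $\alpha$,
($**$) shows that $\mu_{\delta_\xi}(w_\alpha y)$ and
$\mu_{\delta_\xi}(y)$ are both constant for large enough $\xi<\alpha$.
This is impossible, because the reals $r_\gamma$ are distinct and
$\min(C_\alpha\setminus\gamma_\xi)$ tends to $\alpha$.
\end{proof}

Proposition~\ref{P.stat} will suffice when $\fc$ is regular. To cover
singular $\fc$ we also vary $p$. Write $\cU_p=\cU(\omega_1,p,\emptyset)$.
Counting operators by their values on a small set is a familiar device;
for a counting argument of a similar kind see \cite[\S5]{Sailing}.

\begin{prop}\label{P.count}
If $Y$ is a Banach space of cardinality at most $\fc$ and $k\geq1$,
then $\fac(X_k(\cU_p),Y)<k/3$ for at most $2^{\aleph_1}$ ultrafilters
$p$.
\end{prop}

\begin{proof}
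Let $\Gamma$ be a copy of $\omega_1$ disjoint from $\bbN$. For each $p$
form the $\Gamma$-tree for $\cU_p$ given by
$j_{\sigma\beta}=(j_\sigma)^\beta$, and denote its frames, projections
and points by $j^p_\sigma$, $e^p_\sigma$ and $z^p_\sigma$. For each $p$
as in the statement fix $T_p\colon X_k(\cU_p)\to Y$ of norm one with a
left inverse $R_p$ of norm less than $k/3$. There are at most
$\fc^{\aleph_1}=2^{\aleph_1}$ possibilities for the family
$(T_pe^p_\sigma)_\sigma$, so it suffices to show that this family
determines $p$.

Suppose that $p\neq q$ give the same family. Then $\Phi=R_pT_q$
satisfies $\|\Phi\|<k/3$ and $\Phi e^q_\sigma=e^p_\sigma$ for all
$\sigma$. Choose $H\in p\setminus q$. For $\sigma$ of length less than
$k$ let $a_\sigma\in X_k(\cU_q)$ be the characteristic function of the
set of all $j^q_\sigma(c,v)$ with $c\in H^{\cU_q}$. Then
$e^q_{\sigma m}\leq a_\sigma\leq e^q_\sigma$ for $m\in H$. By
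Proposition~\ref{P.constr}\eqref{U1}, $a_\sigma$ is orthogonal to
$e^q_{\sigma\beta}$ for every $\beta\in\Gamma$.

By ($*$), Lemma~\ref{L.branch} applies to the tree for $\cU_p$ and the
functions $G_\sigma=\Phi a_\sigma$. Let $\sigma\in(H\sqcup\Gamma)^k$ be
as in its conclusion. Then
\[
b_i=a_{\sigma\rs i}-\chi(\sigma_i)e^q_{\sigma\rs(i+1)}
\]
is a projection below $e^q_{\sigma\rs i}-e^q_{\sigma\rs(i+1)}$, so the
$b_i$, for $i<k$, are orthogonal. Therefore
\[
\|\Phi\|\geq\sum_{i<k}|(\Phi b_i)(z^p_\sigma)|
=\sum_{i<k}|G_{\sigma\rs i}(z^p_\sigma)-\chi(\sigma_i)|>k/3,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{Cor}
If the Continuum Hypothesis fails, then there is a set $\bbF$ of
$2^{\fc}$ ultrafilters such that any two distinct $\cU,\cV\in\bbF$
satisfy
\begin{equation}\label{E.main}
\fac(X_k(\cU),Y)\geq k/3\quad\text{for all $k$ and all $\cV$-spaces $Y$.}
\end{equation}
\end{corollary}

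\begin{proof}
Since $\fac(X_k(\cU),c_0^{\cU})=1$ for every choice of $u$, condition
\eqref{E.main} implies $\cU\neq\cV$. It is therefore enough to find a
family with $2^{\fc}$ indices in which \eqref{E.main} holds for
distinct indices.

Suppose first that $(2^{\aleph_1})^+<2^{\fc}$. For each $q$ let $N(q)$
be the set of all $p\neq q$ such that \eqref{E.main} fails for
$\cU=\cU_p$ and $\cV=\cU_q$. Up to isometry there are at most $\fc$
many $\cU_q$-spaces, and each has cardinality at most $\fc$. Thus
$|N(q)|\leq2^{\aleph_1}$ by Proposition~\ref{P.count}. Hajnal's free
set theorem \cite{Haj} says that if $\mu<\lambda$ are infinite
cardinals and $N$ assigns to each point of a set of size $\lambda$ a
subset of size less than $\mu$, then there is a subset of size
$\lambda$ in which $p\notin N(q)$ for all distinct $p$ and $q$. Apply
it to the set of all nonprincipal ultrafilters, with
$\mu=(2^{\aleph_1})^+$ and $\lambda=2^{\fc}$.

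Now suppose that $2^{\fc}\leq(2^{\aleph_1})^+$. Then there is a regular
$\theta$ with $\aleph_2\leq\theta\leq\fc$ and $2^\theta=2^{\fc}$. If
$\fc$ is regular, take $\theta=\fc$. If $\fc$ is singular, note that
$2^\theta$ takes at most two values for $\aleph_1\leq\theta<\fc$. We
can therefore choose a regular $\theta$ with
$\max(\aleph_2,\cf\fc)\leq\theta<\fc$ and $2^\theta=2^{<\fc}$, and then
$2^{\fc}=(2^{<\fc})^{\cf\fc}=2^\theta$.

By Solovay's theorem, split $\{\alpha<\theta:\cf\alpha=\omega_1\}$ into
disjoint stationary sets $S_{\xi,i}$, for $\xi<\theta$ and $i<2$. For
$f\colon\theta\to2$ let $S_f=\bigcup_\xi S_{\xi,f(\xi)}$. If $f\neq g$,
then $S_g\setminus S_f$ is stationary. By Propositions~\ref{P.stat}
and~\ref{P.fac} the ultrafilters $\cU(\theta,p,S_f)$, with $p$ fixed,
are as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T3}]
Propositions~\ref{P.kappa} and~\ref{P.fac} show that \eqref{E.main}
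holds when $\kappa(\cU)\neq\kappa(\cV)$. In view of this and
Corollary~\ref{Cor}, Theorems~\ref{T2} and~\ref{T3} will follow once we
derive both clauses of Theorem~\ref{T2} from \eqref{E.main}.

Let $X$ be one of $F_{\cU}(A)$, $A^{\cU}$, $E^{\cU}$, and let $Y$ be a
$\cV$-space. Then
\[
k/3\leq\fac(X_k(\cU),X)\fac(X,Y)
\]
for all $k$. The first factor is bounded in $k$ by Lemma~\ref{L.emb},
so $\fac(X,Y)=\infty$. This is the first clause.

For the second, suppose that $X\in\{F_{\cU}(A),A^{\cU}\}$ is strongly
Morita equivalent to $Y\in\{F_{\cV}(B),B^{\cV}\}$. Realize $X$ and $Y$
as complementary full corners of a linking algebra
(\cite[Theorem~1.1]{BGR}). Let $Z$ be the off-diagonal corner for which
$ZZ^*$ spans a dense subspace of $X$ and $Z^*Z\subseteq Y$. Take $T$,
$R$ and $e$ from Lemma~\ref{L.emb} with $k=7$. Choose
$\eta_i,\eta'_i\in Z$, for $i<N$, with
$\|e-\sum_i\eta_i(\eta_i')^*\|<1/4$. Let $h=\sum_i\eta_i\eta_i^*$ and
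$\xi_i=(h+\delta)^{-1/2}\eta_i$. The element
$f=\sum_i\xi_i\xi_i^*=h(h+\delta)^{-1}$ is a positive contraction, and
$f\eta_i\to\eta_i$ as $\delta\to0$. Fix $\delta>0$ such that
$\|fe-e\|\leq1/4$. The maps
\[
X\ni x\mapsto(\xi_i^*x\xi_j)_{ij}\in M_N(Y),\qquad
M_N(Y)\ni(y_{ij})\mapsto\sum_{i,j}\xi_iy_{ij}\xi_j^*\in X
\]
are contractions, and their composition is $x\mapsto fxf$. For $x$ in
the range of $T$ we have $\|fxf-x\|\leq\|x\|/2$. Composing with $T$ and
$R$, we obtain an operator on $X_7(\cU)$ that is within $1/2$ of the
identity and factors through $M_N(Y)$ by contractions. Hence
$\fac(X_7(\cU),M_N(Y))\leq2<7/3$. But $M_N(Y)$ is a $\cV$-space, since
it is either $M_N(B)^{\cV}$ or the relative commutant of $1\otimes B$
in that algebra. This contradicts \eqref{E.main}.

In Theorem~\ref{T1}, the third clause implies the first two by
\cite{GeHa}, and each of the first two implies the third by
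Theorem~\ref{T2}.
\end{proof}

Some assumption on $E$ is needed in Theorems~\ref{T2} and~\ref{T3},
since all ultrapowers of $\ell_2$ are isometric. Our arguments use
linearity in an essential way, and we do not know whether the relative
commutants can also be told apart up to bi-Lipschitz equivalence or
uniform homeomorphism.

\end{document}
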